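\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\def\R{{\mathbb{R}}}
\def\T{{\mathbb{T}}}
\def\N{{\mathbb{N}}}
\def\Z{{\mathbb{Z}}}
\newcommand{\one}{\mathbf{1}}
\numberwithin{equation}{section}

\begin{document}

\title[$\ell^p$ improving for the discrete paraboloid]{A short proof of the sharp $\ell^p$-improving estimates for the discrete paraboloid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Dasu, Demeter and Langowski on averages along the discrete paraboloid, and we show that their estimate also holds at the endpoint.
\end{abstract}

\maketitle

\section{Introduction and notation}

In \cite{DDL} Dasu, Demeter and Langowski consider, for $n\ge 2$ and $N\in\N$, the averages
\[
A^{\mathbb{P}}_Nf(x)=\frac1{N^{n-1}}\sum_{k\in\{1,\dots,N\}^{n-1}}f(x'+k,\,x_n+|k|^2),\qquad x=(x',x_n)\in\Z^{n-1}\times\Z,
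\]
and establish the following result.

\begin{thm}[{\cite[Theorem 1.1]{DDL}}]\label{thm:main}
If $\frac{n+3}{n+1}<p\le 2$, then
\begin{equation}\label{eq:main}
\|A^{\mathbb{P}}_Nf\|_{\ell^{p'}(\Z^n)}\lesssim N^{-(n+1)(\frac2p-1)}\|f\|_{\ell^p(\Z^n)}.
\end{equation}
For these $p$ no smaller power of $N$ is admissible, and \eqref{eq:main} fails for $p\notin[\frac{n+3}{n+1},2]$.
\end{thm}

Their argument combines the circle method with a Gauss sum estimate, a bound for Ramanujan sums, moments of a truncated divisor function and an $\epsilon$-removal procedure, all going back to Bourgain \cite{bourg}.

In Section \ref{sec:main} we prove Theorem \ref{thm:main} using only Poisson summation, the geometry of a planar lattice and the Riesz--Thorin theorem. We split the multiplier according to the size of the Gauss sum, and we bound the kernel of each piece trivially, by the measure of the corresponding level set. In \cite{DDL} the kernels are estimated more precisely, through cancellation in Ramanujan sums, and this is what brings in the divisor function and the factor $N^\epsilon$. Our main observation is that the trivial bound already suffices in the whole range of $p$. No $N^\epsilon$ then appears, so none has to be removed.

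At $p=\frac{n+3}{n+1}$ the estimate is proved in \cite{DDL} with a loss of $N^\epsilon$, and the authors ask whether this loss is needed. In Section \ref{sec:end}, which is not used for Theorem \ref{thm:main}, we show that it is not. We have not found this result in the literature.

\begin{thm}\label{thm:end}
The estimate \eqref{eq:main} holds for $p=\frac{n+3}{n+1}$.
\end{thm}

Interpolation then gives the order of magnitude of all the operator norms.

\begin{cor}\label{cor:all}
For $1\le p\le q\le\infty$ we have
\[
\|A^{\mathbb{P}}_N\|_{\ell^p(\Z^n)\to\ell^q(\Z^n)}\simeq N^{-(n+1)(\frac1p-\frac1q)}+N^{-\frac{n-1}{p}}+N^{-\frac{n-1}{q'}}.
\]
\end{cor}

Two other approaches are known in low dimensions. For $n=2$, Dendrinos, Hughes and Vitturi \cite{DHV} obtain \eqref{eq:main} up to $N^\epsilon$ by the method of refinements. For $n=2,3$, Theorem \ref{thm:main} can be deduced from Pierce's bounds for discrete fractional Radon transforms \cite[Theorem 1, corrected version]{Pi}, which rest on the circle method.

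Several of our ingredients come from earlier work. From \cite{DDL} we keep the passage to a smooth weight, the interpolation between $\ell^1\to\ell^\infty$ and $\ell^2\to\ell^2$ bounds, the computation of the kernels and the examples showing sharpness. The idea of deriving $\ell^p\to\ell^q$ bounds from the distribution function of a theta sum is due to Stein and Wainger \cite{SW}, and a related use of moments of Weyl sums is made in \cite{HKLMY}. Our level set estimate, Lemma \ref{lem:level}, is of a known type. Such bounds follow from \cite[Lemma 3.18]{bourg}, and a version with an $N^{o(1)}$ loss is \cite[Lemma 2.10]{BCS}. The fourth power tails of theta sums and their link with planar lattices are studied in \cite{Ma,CM}. We include a direct proof of the lemma.

\subsection*{Notation}
We write $\T=\R/\Z$, $e(t)=e^{2\pi it}$ and $\mathcal{D}=\{1,2,4,\dots\}$. The Lebesgue measure of $\Omega\subset\T$ is $|\Omega|$, and $p'$ is the exponent dual to $p\in[1,\infty]$. On $\Z^d$ convolution is denoted by $\ast$, and
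\[
\widehat f(\xi)=\sum_{x\in\Z^d}f(x)e(-x\cdot\xi),\qquad \xi\in\T^d.
\]
The constants implicit in $\lesssim$ and $\simeq$ depend only on $n$ and on the Lebesgue exponents. By density, we may assume in the upper bounds that $f$ has finite support.

\section{Level set decomposition and the proof of Theorem \ref{thm:main}}\label{sec:main}

Let $w(k)=e^{-\pi|k|^2/N^2}$ for $k\in\Z^{n-1}$, and put
\[
K=\sum_{k\in\Z^{n-1}}w(k)\,\delta_{(-k,-|k|^2)}.
\]
Since $w>0$ everywhere and $w\gtrsim1$ on $\{1,\dots,N\}^{n-1}$, we have
\begin{equation}\label{eq:major}
|A^{\mathbb{P}}_Nf|\lesssim N^{-(n-1)}K\ast|f|.
\end{equation}
Define
\[
G(t,y)=\sum_{k\in\Z}e^{-\pi k^2/N^2}e(tk^2+yk),\qquad M(t)=\max_{y\in\T}|G(t,y)|.
\]
Then for $\xi\in\T^{n-1}$ and $t\in\T$
\begin{equation}\label{eq:mult}
\widehat K(\xi,t)=\sum_{k\in\Z^{n-1}}w(k)e(t|k|^2+k\cdot\xi)=\prod_{i=1}^{n-1}G(t,\xi_i),\qquad\text{so}\quad|\widehat K(\xi,t)|\le M(t)^{n-1}.
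\end{equation}

\subsection{Gauss sum estimates}
The next lemma is the only arithmetic input.

\begin{lem}\label{lem:level}
We have $1\le M(t)\lesssim N$ for all $t\in\T$, and
\begin{equation}\label{eq:level}
|\{t\in\T:M(t)>\lambda\}|\lesssim N^2\lambda^{-4},\qquad\lambda>0.
\end{equation}
\end{lem}

\begin{proof}
The first claim follows from $\int_\T G(t,y)\,dy=1$ and the triangle inequality.

To prove \eqref{eq:level} we expand the square, using $(k+h)^2+k^2=\frac{h^2}2+2(k+\frac h2)^2$, and then apply Poisson summation in $k$:
\begin{align*}
|G(t,y)|^2&\le\sum_{h\in\Z}e^{-\pi h^2/(2N^2)}\Big|\sum_{k\in\Z}e^{-2\pi(k+h/2)^2/N^2}e(2thk)\Big|\\
&\le\frac N{\sqrt2}\sum_{h\in\Z}e^{-\pi h^2/(2N^2)}\sum_{j\in\Z}e^{-\pi N^2(2th-j)^2/2}
=\frac N{\sqrt2}\sum_{v\in\Lambda_t}e^{-\pi|v|^2/2}.
\end{align*}
Here
\[
\Lambda_t=\{(h/N,\,N(2th-j)):h,j\in\Z\}
\]
is a lattice in $\R^2$ of covolume $1$, which does not depend on $y$. Let $\rho=\rho(t)$ be the length of its shortest nonzero vector. By Minkowski's theorem, $\rho\le2$. A shortest vector is part of a basis, so after a rotation the lattice takes the form
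\[
\{(a\rho+b\beta,\,b/\rho):a,b\in\Z\}
\]
for some $\beta\in\R$. An arithmetic progression with step $s>0$ has at most $1+1/s$ terms in each unit interval, so the sum of $e^{-\pi u^2/2}$ over its terms $u$ is $\lesssim1+1/s$. Summing first in $a$ and then in $b$ we obtain
\begin{equation}\label{eq:short}
M(t)^2\lesssim N\Big(1+\frac1\rho\Big)(1+\rho)\lesssim\frac N{\rho(t)}.
\end{equation}

Next we claim that
\begin{equation}\label{eq:rare}
|\{t\in\T:\rho(t)<r\}|\le2r^2,\qquad r>0.
\end{equation}
We may assume $r\le1$. The nonzero vectors of $\Lambda_t$ with $h=0$ have length at least $N\ge r$. Hence, if $\rho(t)<r$, there is an integer $1\le h<rN$ with $\operatorname{dist}(2th,\Z)<r/N$. For each $h$, this condition defines a set of measure at most $2r/N$. Summing over $h$ gives \eqref{eq:rare}.

By \eqref{eq:short}, $M(t)>\lambda$ forces $\rho(t)\lesssim N\lambda^{-2}$. Thus \eqref{eq:level} follows from \eqref{eq:rare}.
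\end{proof}

\subsection{$\ell^p\to\ell^{p'}$ estimates}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:level}, the sets
\[
\Omega_\lambda=\{t\in\T:\lambda/2<M(t)\le\lambda\},\qquad\lambda\in\mathcal{D},\quad\lambda\lesssim N,
\]
partition $\T$. Therefore $K=\sum_\lambda K_\lambda$, where $\widehat{K_\lambda}(\xi,t)=\widehat K(\xi,t)\one_{\Omega_\lambda}(t)$. Fourier inversion and \eqref{eq:mult} give
\[
K_\lambda(x)=w(x')\int_{\Omega_\lambda}e\big(t(|x'|^2+x_n)\big)\,dt,
\]
so $|K_\lambda|\le|\Omega_\lambda|\lesssim N^2\lambda^{-4}$ by \eqref{eq:level}. Also, $|\widehat{K_\lambda}|\le\lambda^{n-1}$ by \eqref{eq:mult}. Consequently
\[
\|K_\lambda\ast f\|_{\ell^\infty(\Z^n)}\lesssim N^2\lambda^{-4}\|f\|_{\ell^1(\Z^n)},\qquad
\|K_\lambda\ast f\|_{\ell^2(\Z^n)}\le\lambda^{n-1}\|f\|_{\ell^2(\Z^n)}.
\]
With $\theta=2/p'$, the Riesz--Thorin theorem yields
\[
\|K_\lambda\ast f\|_{\ell^{p'}(\Z^n)}\lesssim N^{2-2\theta}\lambda^{(n+3)\theta-4}\|f\|_{\ell^p(\Z^n)}.
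\]
The exponent of $\lambda$ is positive precisely when $p>\frac{n+3}{n+1}$. In that case we sum the geometric series over $\lambda\lesssim N$ and get
\[
\|K\ast f\|_{\ell^{p'}(\Z^n)}\lesssim N^{(n+1)\theta-2}\|f\|_{\ell^p(\Z^n)}.
\]
Since $(n+1)\theta-2-(n-1)=-(n+1)(\frac2p-1)$, the estimate \eqref{eq:main} now follows from \eqref{eq:major}.

\smallskip
We turn to sharpness. Let $1\le p,q\le\infty$. For an integer $R\ge N$, take $f$ to be the indicator function of $\{1,\dots,2R\}^{n-1}\times\{1,\dots,nR^2\}$. Then $A^{\mathbb{P}}_Nf=1$ on $\{1,\dots,R\}^{n-1}\times\{1,\dots,R^2\}$, whence
\begin{equation}\label{eq:box}
\|A^{\mathbb{P}}_N\|_{\ell^p\to\ell^q}\gtrsim R^{-(n+1)(\frac1p-\frac1q)}.
\end{equation}
Moreover, $A^{\mathbb{P}}_N\delta_0$ takes the value $N^{-(n-1)}$ at $N^{n-1}$ points, so
\begin{equation}\label{eq:delta}
\|A^{\mathbb{P}}_N\|_{\ell^p\to\ell^q}\ge N^{-\frac{n-1}{q'}}.
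\end{equation}
Now let $q=p'$. The choice $R=N$ in \eqref{eq:box} shows that the power of $N$ in \eqref{eq:main} is optimal. If $p>2$, letting $R\to\infty$ shows that the operator is unbounded. If $p<\frac{n+3}{n+1}$, then $\frac{n-1}p<(n+1)(\frac2p-1)$, and \eqref{eq:delta} contradicts \eqref{eq:main} for large $N$.
\end{proof}

\section{Paley's inequality and the proof of Theorem \ref{thm:end}}\label{sec:end}

At the endpoint, summing the pieces $K_\lambda$ as above costs a factor $\log N$. To avoid it we interpolate for each fixed $t$, as in the usual proof of the Strichartz estimates. We then integrate in $t$ with the help of a classical inequality of Paley, whose standard proof (see \cite{Ho}) we recall.

\begin{lem}\label{lem:paley}
Let $1<p<2$ and $B>0$. Suppose that $\phi:\T\to(0,\infty)$ is measurable and $|\{\phi>s\}|\le B/s$ for all $s>0$. Then for finitely supported $g:\Z\to\mathbb{C}$
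\[
\int_\T|\widehat g(t)|^p\phi(t)^{2-p}\,dt\lesssim B^{2-p}\|g\|_{\ell^p(\Z)}^p.
\]
\end{lem}

\begin{proof}
By homogeneity we may take $B=1$. Let $d\mu=\phi^2\,dt$ and $Sg=\widehat g/\phi$. Parseval's identity says that $\|Sg\|_{L^2(\mu)}=\|g\|_{\ell^2(\Z)}$. Since
\[
\mu(\{\phi<s\})\le\int_0^s2u\,|\{\phi>u\}|\,du\le2s
\]
and $|\widehat g|\le\|g\|_{\ell^1(\Z)}$, we also have $\mu(\{|Sg|>\alpha\})\le2\|g\|_{\ell^1(\Z)}/\alpha$ for all $\alpha>0$. By the Marcinkiewicz theorem, $S$ maps $\ell^p(\Z)$ to $L^p(\mu)$ with norm depending only on $p$. This is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:end}]
Let $p=\frac{n+3}{n+1}$. Denote the Fourier transform in the last variable by
\[
f^t(x')=\sum_{x_n\in\Z}f(x',x_n)e(-tx_n),
\]
so that $(K\ast f)^t=K^t\ast f^t$ on $\Z^{n-1}$. The kernel $K^t(x')=w(x')e(t|x'|^2)$ is bounded by $1$, and its Fourier transform $\widehat K(\cdot,t)$ is bounded by $M(t)^{n-1}$. By the Riesz--Thorin theorem,
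\begin{equation}\label{eq:slice}
\|K^t\ast f^t\|_{\ell^{p'}(\Z^{n-1})}\le M(t)^{2(n-1)/p'}\|f^t\|_{\ell^p(\Z^{n-1})}.
\end{equation}
Our choice of $p$ gives $2(n-1)p/p'=4(2-p)$. We apply in turn the Hausdorff--Young inequality in the last variable, Minkowski's inequality (note that $p\le p'$) and \eqref{eq:slice}:
\begin{align*}
\|K\ast f\|^p_{\ell^{p'}(\Z^n)}
&\le\Big(\sum_{x'\in\Z^{n-1}}\Big(\int_\T|K^t\ast f^t(x')|^p\,dt\Big)^{p'/p}\Big)^{p/p'}\\
&\le\int_\T\|K^t\ast f^t\|^p_{\ell^{p'}(\Z^{n-1})}\,dt\\
&\le\sum_{x'\in\Z^{n-1}}\int_\T|f^t(x')|^pM(t)^{4(2-p)}\,dt.
\end{align*}
By Lemma \ref{lem:level}, Lemma \ref{lem:paley} applies with $\phi=M^4$ and $B\simeq N^2$. Using it for each $g=f(x',\cdot)$ and summing in $x'$, we conclude that
\[
\|K\ast f\|_{\ell^{p'}(\Z^n)}\lesssim N^{2(\frac2p-1)}\|f\|_{\ell^p(\Z^n)}.
\]
Since $n-1=(n+3)(\frac2p-1)$, this and \eqref{eq:major} give \eqref{eq:main}.
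\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:all}]
The three lower bounds come from \eqref{eq:box} with $R=N$, from the dual of \eqref{eq:delta}, and from \eqref{eq:delta} itself.

For the upper bound, note that at the points $(\frac1p,\frac1q)=(0,0)$, $(1,1)$ and $(1,0)$ the norm of $A^{\mathbb{P}}_N$ is at most $1$, $1$ and $N^{-(n-1)}$, respectively. At the point $(\frac{n+1}{n+3},\frac2{n+3})$ the three terms in the corollary coincide, and they control the norm by Theorem \ref{thm:end}. Joining this point to the other three divides the region $0\le\frac1q\le\frac1p\le1$ into three triangles. For each triangle, one of the three terms controls the norm at all of its vertices, and hence on the whole triangle by the Riesz--Thorin theorem.
\end{proof}

\end{document}
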